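\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\B{\mathcal B}
\def\e{\varepsilon}
\def\jf{\langle f\rangle}
\def\fin{$_{\diamondsuit}$\medskip}

\begin{document}

\title{On the Dirichlet problem for a class of singular special Lagrangian submanifolds in complex Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The special Lagrangian submanifolds of $\C^n$, introduced by R. Harvey and H.B. Lawson in [8], minimize volume, and the singular ones serve as local models in Calabi-Yau manifolds. Symmetry often reduces their construction to an equation in one or two variables, but the reduced equation degenerates at the singular points.

In [4, Theorem 1], I. Castro and F. Urbano showed that two minimal Legendrian submanifolds of spheres, of dimensions $p$ and $q$, and a suitable Lagrangian surface of $\C^2$ generate a special Lagrangian submanifold of $\C^n$, $n=p+q+2$. For $p,q\geq2$ this accounts for all the $SO(p+1)\times SO(q+1)$-invariant ones. The surface is given locally by a solution $h$ of
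\begin{equation}\label{cu}
(q+1)^2(h_y^2+x^2)^{\frac q{q+1}}h_{xx}+(p+1)^2(h_x^2+y^2)^{\frac p{p+1}}h_{yy}=0
\end{equation}
(see Proposition A in section 2). Their theorem takes the surface as given, and it does not describe the points where a coefficient of (\ref{cu}) vanishes. They conjectured in [4, \textsection4.1] that the Dirichlet problem for (\ref{cu}) on a strictly convex domain has a unique weak solution.

The case $(p,q)=(1,0)$ is the subject of D. Joyce's papers [10], [11] and [12]. He obtained $C^1$ solutions for $C^{3,\alpha}$ data on uniformly convex domains symmetric about the $x$-axis, and he proved that their singularities are isolated unless the solution has a reflection symmetry. R. Bryant [3] studied the smooth $SO(n-1)$-invariant examples along the fixed locus, and M. Haskins and N. Kapouleas [9] studied the invariant cones. Recently M. Beard [1] extended the nonsingular part of Joyce's theory to $U(1)^{n-2}$-invariant submanifolds, whose most degenerate case is (\ref{cu}) with $q=0$. We know of no previous solution of the singular Dirichlet problem for $n\geq4$.

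In Theorem 1 we prove the conjecture for all $p$ and $q$ and all continuous boundary data, and we carry the construction of [4] through its singular points. Locally Lipschitz solutions turn out to be of class $C^{1,\gamma}$ with $\gamma=1/(1+\max\{p,q\})$, and this exponent is optimal. Their singular points are isolated, apart from a symmetric exception, and they generate volume minimizing currents. A phenomenon with no counterpart in $\C^3$ also appears: all weak solutions are locally Lipschitz if and only if
\[
(p-1)(q-1)\leq4 .
\]
The a priori estimates behind these results are proved in section 4.

\section{Special Lagrangian submanifolds and their potentials}

Let $p,q\geq0$ be integers with $p+q\geq1$, and put $P=p+1$, $Q=q+1$, $n=P+Q$, $\mu=p/P$, $\nu=q/Q$. For a function $h$ of $z=(x,y)$ we write $g=h_x$, $f=h_y$ and, for $0\leq\e\leq1$,
\[
\alpha=P(g^2+y^2+\e^2)^{\mu/2},\quad \beta=Q(f^2+x^2+\e^2)^{\nu/2},\quad \lambda=\beta^2/\alpha^2 .
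\]
Then (\ref{cu}) is the case $\e=0$ of
\[
\beta^2h_{xx}+\alpha^2h_{yy}=0. \tag{$E_\e$}
\]
Its divergence form is $\partial_xA+\partial_yB=0$, where $A(y,g)=\int_0^g\alpha^{-2}dg$ and $B(x,f)=\int_0^f\beta^{-2}df$. The equation is invariant under $h\mapsto-h$, under the reflections in the axes and under the exchange of $(x,p)$ with $(y,q)$. The {\em bilinear} functions $c_0+c_1x+c_2y+c_3xy$ are solutions.

\medskip
{\sc Proposition A} ([4, Theorem 1 and \textsection4.1])

{\em Let $\psi:M^p\to\S^{2p+1}$ and $\varphi:N^q\to\S^{2q+1}$ be minimal Legendrian immersions of connected oriented manifolds. Let $h$ be a smooth solution of $(E_0)$ with $\alpha\beta\neq0$, and let
\begin{equation}\label{roots}
\phi_1^P=h_x+iy,\qquad \phi_2^Q=h_y-ix .
\end{equation}
Then $(\phi_1\psi,\phi_2\varphi)$ is a special Lagrangian immersion in $\C^n$.}
\medskip

Since $d\phi_1^P\wedge d\phi_2^Q=(\det D^2h-1)\,dx\wedge dy$, the phase does not depend on the roots chosen, and the volume element is $(PQ)^{-1}(1-\det D^2h)\,dx\,dy\,dv_Mdv_N$.

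We recall some standard facts, valid for $\e>0$ and, more generally, wherever $\alpha$ and $\beta$ are bounded away from zero (see [7, Chapter 12]). Solutions are real analytic, and a gradient bound gives interior bounds for all derivatives. The difference of two solutions satisfies a linear elliptic equation without zero order term. The functions $g$ and $f$ obey the maximum principle, because
\begin{equation}\label{geq}
(\lambda g_x)_x+g_{yy}=0,\qquad f_{xx}+(\lambda^{-1}f_y)_y=0 .
\end{equation}

A convex domain $U$ is {\em strictly convex} if $\partial U$ contains no segment. A function $\chi$ on $\partial U$ satisfies the {\em bounded slope condition} with constant $K$ if, for each point of $\partial U$, it lies between two affine functions of slope at most $K$ which agree with it at that point. This holds, for instance, for $C^2$ data on a smooth uniformly convex domain.

\medskip
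{\sc Proposition B} ([7, \textsection12.4])

{\em Let $\e>0$, $b\in\R^2$, and let $U$ be bounded and strictly convex. If $\chi-b\cdot z$ satisfies the bounded slope condition with constant $K$, then $(E_\e)$ has a unique solution $h\in C^\infty(U)\cap C^0(\bar U)$ with boundary values $\chi$, and $|\nabla h-b|\leq K$.}
\medskip

Let $T_h=(f,g)$, and let $J$ be the almost complex structure on $\{(x,y,f,g):\alpha\beta\neq0\}$ whose $(1,0)$-forms are spanned by $dx/\beta+i\,dy/\alpha$ and $df/\beta+i\,dg/\alpha$. Equation $(E_\e)$ says that, on the graph of $T_h$, the second form is $\zeta_h$ times the first, where
\begin{equation}\label{zeta}
\zeta_h=h_{xy}+i\frac\beta\alpha h_{xx}=h_{xy}-i\frac\alpha\beta h_{yy},\qquad |\zeta_h|^2=-\det D^2h .
\end{equation}
So the graph is $J$-holomorphic, with {\em slope} $\zeta_h$. The swap $(x,y,f,g)\mapsto(f,g,x,y)$ preserves $J$ and inverts slopes.

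\medskip
{\sc Proposition C} ([13, Appendix E])

{\em If two embedded $J$-holomorphic curves of a smooth almost complex $4$-manifold meet at a point near which they do not coincide, then the intersection is isolated and has positive index. The index is at least $2$ if they are tangent there.}
\medskip

We also need a classical argument of Rad\'o.

\begin{lemma}\label{rado}
Let $\e>0$ and let $h,\tilde h\in C^0(\bar D)$ solve $(E_\e)$ in a disc $D$, with $h-\tilde h$ equal on $\partial D$ to a polynomial of degree at most $2$. If $T_h=T_{\tilde h}$ and $\zeta_h=\zeta_{\tilde h}$ at some point, then $h-\tilde h$ is constant. In particular, a solution with quadratic boundary values is either bilinear or has $h_{xx}\neq0$ everywhere.
\end{lemma}

{\it Proof:\/} Otherwise, after subtracting a constant, $u=h-\tilde h$ vanishes at that point to a finite order $k\geq3$. Its leading term is harmonic in suitable linear coordinates, so the point is surrounded by $2k$ sectors of alternating signs. By the maximum principle they lie in distinct components of $\{u\neq0\}\subset\bar D$, each of which meets $\partial D$. Then a trigonometric polynomial of degree $2$ changes sign at least six times, which is impossible. For the last assertion, take $\tilde h$ bilinear.\fin

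A {\em weak solution} of $(E_0)$ in $U$ is a function $h\in C^0(U)\cap W^{1,1}_{loc}(U)$ such that $Ag+Bf\in L^1_{loc}(U)$ and $\int A\eta_x+B\eta_y=0$ for all $\eta\in C_c^\infty(U)$. The integral makes sense because $|A|\leq Ag+A(y,1)$ and $A(\cdot,K)\in L^1_{loc}$ for every $K$, as $\mu<1$. For a {\em weak subsolution} we ask that it be nonpositive when $\eta\geq0$.

\begin{lemma}\label{comp}
Let $U$ be bounded, and let $h,\tilde h\in C^0(\bar U)$ be a weak solution and a weak subsolution respectively. Then $\max_{\bar U}(\tilde h-h)=\max_{\partial U}(\tilde h-h)$.
\end{lemma}

{\it Proof:\/} Let $c>\max_{\partial U}(\tilde h-h)$ and $u=(\tilde h-h-c)_+$. If $u$ can be used as a test function, the strict monotonicity of $A$ in $g$ and of $B$ in $f$ gives $\nabla u=0$, and so $u=0$. It can be used after mollifying $(A,B)$, so it is enough to dominate $A_\tau u_x$, where $A_\tau$ are the mollifications of $A$. The other terms are alike.

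If $p=0$, then $A,u_x\in L^2_{loc}$. If $p\geq2$, then $|A|$ and $|A_\tau|$ are at most $C|y|^{1-2\mu}$, while $|y|^{1-2\mu}|g|\leq C(1+Ag)$. If $p=1$, then $4A={\rm arcsinh}(g/|y|)$. Hence $u_x\in L\log L$ and $e^{|A|}\leq(1+2|g/y|)^{1/4}\in L^{3/2}_{loc}$. By Jensen's inequality and the maximal theorem, $\sup_\tau e^{|A_\tau|}\in L^1_{loc}$, and $|A_\tau u_x|\leq e^{|A_\tau|}+|u_x|\log(1+|u_x|)$.\fin

\section{Singular special Lagrangian submanifolds in $\C^n$}

For a $C^1$ solution of $(E_0)$, let $Z_1=\{\alpha=0\}$ and $Z_2=\{\beta=0\}$ be its sets of {\em singular points}. Thus $Z_1=\{y=h_x=0\}$ if $p\geq1$, and $Z_1=\emptyset$ if $p=0$.

\begin{theorem}
Let $U\subset\R^2$ be a bounded strictly convex domain and $\chi\in C^0(\partial U)$.
\begin{enumerate}
\item Equation {\rm(\ref{cu})} has a unique weak solution $h\in C^0(\bar U)$ with $h|_{\partial U}=\chi$. It is real analytic off the axes.
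\item If $\chi$ satisfies the bounded slope condition, then $h$ is Lipschitz. Moreover, $h$ is locally Lipschitz for all $U$ and $\chi$ if and only if $(p-1)(q-1)\leq4$.
\end{enumerate}
Whenever $h$ is locally Lipschitz, the following also hold.
\begin{enumerate}\setcounter{enumi}{2}
\item $\det D^2h$ is locally bounded and $h\in C^{1,\gamma}_{loc}(U)$, where $\gamma=1/(1+\max\{p,q\})$. This exponent is optimal for every $p$ and $q$.
\item $h$ is real analytic off $Z_1\cup Z_2$. Either $Z_1$ has no accumulation point in $U$, or $h(x,y)+h(x,-y)$ is constant where defined. The same holds for $Z_2$ and $h(x,y)+h(-x,y)$.
\item Let $\psi,\varphi$ be as in Proposition A, with $M,N$ compact, and let $U'\Subset U$ be open. The immersions $(\phi_1\psi,\phi_2\varphi)$ over $U'\setminus(Z_1\cup Z_2)$, taken for all the roots in {\rm(\ref{roots})}, define a special Lagrangian rectifiable current of finite mass whose boundary lies over $\partial U'$. In particular it minimizes volume.
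\end{enumerate}
\end{theorem}

\begin{remark}
{\rm By uniqueness on small discs, the interior regularity statements apply to weak solutions on any open set. So all weak solutions are $C^{1,\gamma}_{loc}$ when $n\leq8$. The first failure occurs in $\C^9$, for $\{p,q\}=\{3,4\}$.}
\end{remark}

\begin{remark}
{\rm Outside the symmetric cases of 4., the current in 5. is an immersed submanifold away from finitely many sets $c\,\psi(M)\times\{0\}$ and $\{0\}\times c\,\varphi(N)$, $c\in\C$. For $(p,q)=(1,0)$, the alternative in 4. is due to Joyce [12]. He also proves $C^1$ regularity up to the boundary under his hypotheses [11, Theorem 7.1], a question which we do not consider.}
\end{remark}

The proof rests on two estimates for smooth solutions with $0<\e\leq1$, which are established in section 4.

\begin{proposition}\label{grad}
Let $h_j$ be uniformly bounded solutions of $(E_{\e_j})$ on an open set $V$. Then $Ag+Bf$ and $|\nabla h_j|$ are bounded in $L^1_{loc}(V)$. Moreover, $\nabla h_j$ is locally uniformly bounded in each of the following cases:
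\begin{enumerate}
\item[\rm(i)] $V$ does not meet the axes;
\item[\rm(ii)] $(p-1)(q-1)\leq4$, that is, $\mu+\nu\leq3/2$;
\item[\rm(iii)] $h_j$ converges in $C^1_{loc}$ off the axes to a function which is locally Lipschitz in $V$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{hess}
Let $h$ solve $(E_\e)$ near the closed disc of center $z_0$ and radius $d$, with $|z|,|\nabla h|\leq C_0$ on it. Then $|\zeta_h(z_0)|\leq C(p,q,C_0,d)$.
\end{proposition}

{\it Proof of Theorem 1:\/} By Proposition \ref{hess} and (\ref{zeta}), a local gradient bound gives local bounds
\begin{equation}\label{second}
|h_{xy}|\leq C,\quad |h_{xx}|\leq C\frac\alpha\beta\leq C'|x|^{-\nu},\quad |h_{yy}|\leq C\frac\beta\alpha\leq C'|y|^{-\mu},
\end{equation}
independent of $\e$. Integrating along horizontal and vertical segments, we get a $C^{1,\gamma}$ bound. So a locally uniform limit of solutions with $\e\to0$ and locally bounded gradients is also a $C^1_{loc}$ limit. It is a weak solution by dominated convergence, it is $C^{1,\gamma}_{loc}$, it satisfies (\ref{second}) and it is analytic off $Z_1\cup Z_2$. Together with Proposition B, this gives a Lipschitz solution under the bounded slope condition. Uniqueness always follows from Lemma \ref{comp}.

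For general $\chi$, extend it continuously to $\bar U$. Take smooth uniformly convex domains $U_j$ exhausting $U$ and polynomials $\chi_j\to\chi$ uniformly, and let $u_j$ be the solution just found on $U_j$ with data $\chi_j$. For each $z_*\in\partial U$ there is an affine function $l\geq0$ on $\bar U$ vanishing only at $z_*$. Given $\delta>0$, we have $|\chi-\chi(z_*)|\leq\delta+Kl$ for some $K$, and hence $|u_j-\chi(z_*)|\leq2\delta+Kl$ for large $j$. By compactness, $|u_j-\chi|\leq5\delta$ on $\bar U_j$ within a fixed neighborhood of $\partial U$, for large $j$. Lemma \ref{comp} now shows that $u_j$ converges locally uniformly to some $h\in C^0(\bar U)$ with boundary values $\chi$.

Choose smooth solutions $h_j$ of $(E_{\e_j})$ on $U_j$ with $\e_j\to0$ and $\sup|h_j-u_j|\to0$. By Proposition \ref{grad}(i), $h_j\to h$ smoothly off the axes. If $\mu+\nu\leq3/2$, case (ii) shows that $h$ is a locally Lipschitz weak solution. Otherwise $p,q\geq2$, so $|A|\leq C|y|^{1-2\mu}$ and $|B|\leq C|x|^{1-2\nu}$, and the equation passes to the limit by dominated convergence. By Fatou's lemma, $Ag+Bf$ and $|\nabla h|$ are locally integrable, and $h\in W^{1,1}_{loc}$ because $h$ is continuous across the axes. This proves 1.

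To finish 2., let $\mu+\nu>3/2$ and choose $\sigma\in(0,1)$ with $(1-\sigma)(2\nu-1)>2-2\mu$. The function $\underline h=y^\sigma+x^2y$ satisfies, for $y>0$ and $|z|\leq1$,
\[
\beta^2\underline h_{xx}+\alpha^2\underline h_{yy}\geq c\,y^{2\nu(\sigma-1)+1}-Cy^{2\mu+\sigma-2}.
\]
The first exponent is the smaller one, so $\underline h$ is a subsolution in the upper half of a small disc $U$ centered at $0$. Take $\chi={\rm sgn}(y)|y|^\sigma+x^2y$. By uniqueness $h$ is odd in $y$. Thus $h(x,0)=0$, and Lemma \ref{comp} gives $h\geq y^\sigma$ for $y>0$. So $h$ is not Lipschitz near any point of the $x$-axis.

If $h$ is locally Lipschitz, Proposition \ref{grad}(iii) allows us to apply the first paragraph to $h_j$. This gives 3. and the first assertion of 4., except for the optimality of $\gamma$. That point and the rest of 4. are proved in sections 4.3 and 4.4.

Finally, the mass in 5. is finite because $\det D^2h$ is locally bounded. The boundary of the current is a flat chain supported over $\partial U'\cup Z_1\cup Z_2$. If $Z_1\neq\emptyset$, the part over $Z_1$ has dimension at most $q+1\leq n-2$, since $f(\cdot,0)$ is locally Lipschitz. The same argument applies to $Z_2$. A flat $(n-1)$-chain with $\mathcal H^{n-1}$-null support vanishes [6, 4.1.20], and 5. follows.\fin

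\section{Analysis of the potential equation}

\subsection{The gradient estimate}

For $p,q\geq2$ the equation comes from a functional of splitting type with linear growth. Autonomous functionals of this kind are studied in [2]. Here the difficulty is the singular dependence on $x$ and $y$.

\medskip
{\it Proof of Proposition \ref{grad}:\/} We omit the index $j$, and we work in a disc with a cutoff function $0\leq\eta\leq1$. Testing with $\eta^2h$ gives $\int\eta^2(Ag+Bf)\leq\frac K2\int\eta(|A|+|B|)$ for a fixed $K$. Where $\eta|g|\geq K$ we have $K\eta|A|\leq\eta^2Ag$. Elsewhere $\eta|A|\leq A(y,K)$, since $A(y,\cdot)$ is concave on $[0,\infty)$. The same holds for $B$. As $Ag\geq c(|g|-1)$, the $L^1$ bounds follow.

Put $\kappa=1/n$, $\jf=(1+f^2)^{1/2}$ and
\[
w=(g^2+y^2+\e^2)^{1/2},\quad v=w\jf,\quad R=(e^{2PQ}+g^{2Q}+f^{2P})^{1/(2PQ)} .
\]
Then $w\leq CR^P$, $\jf\leq CR^Q$ and $v^\kappa\leq CR$. Also $|R_g|\leq R^{1-P}$, $|R_f|\leq R^{1-Q}$ and $PgR_g+QfR_f\leq R$. Let $\ell=\log R$ in cases (i) and (ii), and $\ell=R^Q\log R$ in case (iii). The function
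\[
\Xi(t)=\int_0^t\frac{ds}{(s^2+\e^2)^{(1-\kappa)/2}+(s^2+\e^2)^{(1+\kappa)/2}}
\]
is bounded independently of $\e$. Consider the $1$-form
\[
\Theta=K_1R^{1-n}(Qf\,dg-Pg\,df)-\frac{\Xi(g\jf)}{R^Q\ell}\,df+\frac{\Xi(f\langle g\rangle)}{R^P\ell}\,dg ,
\]
and write $d\Theta=\varpi\,df\wedge dg$. The first term contributes at least $K_1R^{1-n}$ to $\varpi$, and the derivatives of the denominators contribute $O(R^{-n})$. So, for a large constant $K_1$,
\[
\varpi\geq R^{1-n}+\frac1{R^Q\ell\,w\,(v^\kappa+v^{-\kappa})},
\]
and the symmetric inequality holds too. With $E=|\zeta_h|^2$ we have $df\wedge dg=E\,dx\wedge dy$, $|df|^2\leq(1+\lambda)E$ and $|dg|^2\leq(1+\lambda^{-1})E$. Therefore
\begin{equation}\label{theta}
|\Theta|^2+\Big|\frac{dR}{R\ell}\Big|^2\leq C\varpi E\,(G_1+G_2),\quad
G_1=(1+\lambda)\Big(\frac{g^2}{R^{n-1}}+\frac{w(v^\kappa+v^{-\kappa})}{R^Q\ell}\Big),
\end{equation}
where $G_2$ is the symmetric expression. We claim that
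\begin{equation}\label{dom}
G_1+G_2\leq C|\nabla h|+F,
\end{equation}
with $F$ an integrable function independent of $j$.

It is enough to consider $G_1$. We have $R^{1-n}g^2\leq|g|$,
\[
\lambda R^{1-n}g^2\leq CR^{3-n}\jf^{2\nu}\leq C\jf,\qquad R^{-Q}w(v^\kappa+v^{-\kappa})\leq C(1+w).
\]
The remaining term is bounded by a multiple of
\[
G'=\jf^{2\nu}w^{1-2\mu}(v^\kappa+v^{-\kappa})/(R^Q\ell).
\]
In case (i) we may assume that $p,q\geq2$, since otherwise (ii) applies. Then $1-2\mu+\kappa\leq0$ and $w\geq c$, so $G'\leq C\jf^{2\nu-1+\kappa}\leq C\jf$. In cases (ii) and (iii),
\[
G'\leq C\,\frac{\jf^{2\mu+2\nu-2}}{\ell}\,v^{1-2\mu}(v^\kappa+v^{-\kappa})\leq C\,\frac{\jf}{\log R}\,v^{1-2\mu}(v^\kappa+v^{-\kappa}).
\]
This is where $\mu+\nu\leq3/2$ is used in case (ii). If $v\geq1$ and $p\geq2$, it gives $G'\leq C\jf$. If $v\geq1$ and $p\leq1$, we have directly $G'\leq CR^{3-n}\jf^{2\nu}\leq C\jf$. If $v\leq1$, then $2-2\mu\geq2\kappa$ and $v\geq|y|\jf$ give
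\[
G'\leq C\jf^\kappa|y|^{\kappa-1}/\log R .
\]
Where $\jf\leq|y|^{-1/2}$ this is at most $C|y|^{\kappa/2-1}$. Elsewhere $\log R\geq c\log(2/|y|)$, and Young's inequality bounds it by $C\jf+C|y|^{-1}(\log(2/|y|))^{-1/(1-\kappa)}$. Both functions of $y$ are integrable on $|y|\leq1$, which proves (\ref{dom}).

By Stokes' theorem $\int\eta^2\varpi E=-2\int\eta\,d\eta\wedge\Theta$. So (\ref{theta}), (\ref{dom}) and the Cauchy-Schwarz inequality give $\int\eta^2\varpi E\leq C$. In cases (i) and (ii), (\ref{theta}) then bounds $\log\log R$ in $W^{1,1}_{loc}$. Hence it is uniformly bounded on some circle, with radius in a fixed range, about any given point. The maximum principle for $f$ and $g$ bounds $\nabla h$ inside the circle.

In case (iii), take $K_2$ larger than the supremum of $R$ for the limit function, and let $W=\min\{(R-K_2)_+,1\}$. The measure of $\{R\geq K_2\}$ tends to $0$, and on $\{K_2\leq R\leq K_2+1\}$ the right side of (\ref{dom}) is at most $C+F$. By (\ref{theta}), $W\to0$ in $W^{1,1}_{loc}$. So $W<1$ on suitable circles, and we conclude as before.\fin

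\subsection{The estimate of the slope}

We use an idea of Joyce ([10, Theorem 6.9] and [11, \textsection5]): large slopes are excluded once there are nearly affine solutions with any prescribed small slope. The new point is that the range of these slopes does not shrink near the singular points. When $q=0$ and $h_{xx}>0$, a partial Legendre transform turns $(E_0)$ into $\det D^2u=c|z|^{-2\mu}$, and Proposition \ref{hess} corresponds to the radial behavior found by P. Daskalopoulos and O. Savin [5] by other means.

\begin{proposition}\label{barrier}
Given $C_0,d>0$, there is $c_0>0$ with the following property. If $0<\e\leq1$, $|z_0|,|T_0|\leq C_0$ and $|\zeta_0|<c_0$, then $(E_\e)$ has a solution $H$ near $\{|z|\leq C_0\}$ with $T_H(z_0)=T_0$, $\zeta_H(z_0)=\zeta_0$ and $|T_H-T_0|<d$.
\end{proposition}

{\it Proof of Proposition \ref{hess}:\/} Suppose that $|\zeta_h(z_0)|>1/c_0$. Take $H$ such that, at the point $T_h(z_0)$, $T_H$ has value $z_0$ and slope $1/\zeta_h(z_0)$. Then $T_H\circ T_h$ maps the closed disc into its interior. Its fixed points are the intersections of the graph of $T_h$ with the swapped graph of $T_H$, with the same indices. The map is analytic and is not the identity, so by Proposition C they are isolated and have positive indices, and $z_0$ has index at least $2$. But the indices add up to $1$.\fin

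To prove Proposition \ref{barrier} we study solutions $H$ which are {\em convex-concave}, that is, $H_{xx}\geq0\geq H_{yy}$. They carry the positive measure
\[
d\omega=\alpha^{-2}H_{xx}\,dx\,dy=-\beta^{-2}H_{yy}\,dx\,dy ,
\]
which satisfies, for every test function $\eta$,
\begin{equation}\label{adj}
\int(\beta^2\eta_{xx}+\alpha^2\eta_{yy})\,d\omega=\int(H_{xx}\eta_{yy}-H_{yy}\eta_{xx})\,dx\,dy=0 .
\end{equation}

Fix a base point $z_0=(x_0,y_0)$ with $T_H(z_0)=(f_0,g_0)$, and put
\[
s_1=(g_0^2+y_0^2+\e^2)^{\frac1{2P}},\quad s_2=(f_0^2+x_0^2+\e^2)^{\frac1{2Q}},
\]
\[
\rho_1=r(r+s_1)^p,\quad \rho_2=r(r+s_2)^q,\quad \B_r=\{|x-x_0|\leq\rho_2,\ |y-y_0|\leq\rho_1\}.
\]
We measure $H$ at the scale $r$ by
\[
e(r)=\max_{\B_r}\,\max\Big\{\frac{|g-g_0|}{\rho_1},\frac{|f-f_0|}{\rho_2}\Big\},\qquad S(r)=\frac{\omega(\B_r)}{r^2}.
\]
If $l$ is the affine function tangent to $H$ at $z_0$, the {\em rescaling at $r$} is
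\[
\hat H(X,Y)=(\rho_1\rho_2)^{-1}(H-l)(x_0+\rho_2X,y_0+\rho_1Y).
\]
It solves $\hat\beta^2\hat H_{XX}+\hat\alpha^2\hat H_{YY}=0$, where
\begin{equation}\label{hat}
\hat\alpha=P\,|a_1+t_1(\hat H_X,Y,0)|^\mu,\quad t_1=\frac r{r+s_1},\quad a_1\in\R^3,\quad |a_1|=(1-t_1)^P,
\end{equation}
and $\hat\beta$ is analogous. The slope is unchanged, $\B_r$ becomes the unit square $[-1,1]^2$, and the measure of $\hat H$ is $\omega/r^2$. The parameters in (\ref{hat}) range over a compact set. Since $\mu<1$, there is $s>1$ such that $\hat\alpha^{-2}$, as a function of $(\hat H_X,Y)$, is uniformly bounded in $L^s_{loc}(\R^2)$. Using $\hat H_X$ as variable of integration, we get
\begin{equation}\label{small}
S(r)\leq C\,e(r)^{1-1/s}\quad\mbox{if } e(r)\leq1 .
\end{equation}
When $q=0$ we have $\rho_2=r$ and $\hat\beta=1$, and we redefine $s_2=\infty$. We do the same with $s_1$ when $p=0$. By symmetry we shall assume that $s_1\leq s_2$, so that $p\geq1$.

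\begin{lemma}\label{bil}
If $e(4r)\leq K$, there is $m(r)\in\R$ such that the rescaling at $r$ satisfies $|\nabla(\hat H-m(r)XY)|\leq C(K)\,S(4r)$ on the unit square.
\end{lemma}

{\it Proof:\/} On $[-4,4]^2$ we have $\|\hat H_{XX}\|_1+\|\hat H_{YY}\|_1\leq CS(4r)$. Let $\Pi_X$ and $\Pi_Y$ be the orthogonal projections on the functions affine in $X$ and in $Y$. Then
\[
u=\hat H-\Pi_X\Pi_Y\hat H=(1-\Pi_X)\hat H+\Pi_X(1-\Pi_Y)\hat H
\]
is convex-concave, and $\|u\|_1\leq CS(4r)$. For $|X|\leq2$, convexity gives $u(X,Y)\leq\frac12\int_{-1}^1u(X+t,Y)\,dt$. The right side is a concave function of $Y$ with $L^1$ norm at most $\|u\|_1$, so it is at most $C\|u\|_1$ for $|Y|\leq2$. The lower bound is symmetric. Convexity and concavity then give $|\nabla u|\leq C\|u\|_1$ on the unit square. Since $\Pi_X\Pi_Y\hat H$ is bilinear and $\nabla\hat H(0)=0$, the result follows.\fin

\begin{lemma}\label{decay}
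There are $K>\Lambda>1$ and $\delta_0\in(0,1)$, depending only on $p$ and $q$, with the following property. If $e(Kr)\leq\delta_0$, $r\geq Ks_1$, and either $r\leq s_2/K$ or $r\geq Ks_2$, then $S(\Lambda r)\leq S(r)/2$.
\end{lemma}

{\it Proof:\/} Rescale at $r$. On any given compact set, if $K$ is large and then $\delta_0$ is small, $\hat\alpha$ is uniformly close to $\alpha_0=P|Y|^\mu$. Likewise $\hat\beta$ is close to $\beta_0=Q$ in the first case, and to $\beta_0=Q|X|^\nu$ in the second, where $q\geq1$.

Let $\delta=1/(20Q^2)$. There is a smooth even function $\tau(Y)$, equal to $|Y|^{2/P}$ where $|Y|^{2/P}\geq\delta$ and with values in $[0,\delta]$ elsewhere, such that $\alpha_0^2\tau''\leq\delta$. To obtain $\tau'$ for $Y>0$, truncate the nonincreasing function $(Y^{2/P})'$ smoothly from above, and multiply it by a cutoff vanishing near $0$ whose derivative is small compared with $\alpha_0^{-2}$. Such a cutoff exists because $\int_0^1\alpha_0^{-2}dY=\infty$ for $p\geq1$. Let $\sigma(X)=X^2/Q^2$ in the first case, and let $\sigma$ be the analogue of $\tau$ in the second.

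Put $\Psi=\sigma+\tau+\delta$ and $L_0=\beta_0^2\partial_X^2+\alpha_0^2\partial_Y^2$. Then $L_0\Psi\leq2+\delta$ and $\beta_0^2\Psi_X^2+\alpha_0^2\Psi_Y^2\geq4\Psi-12\delta$. Outside the unit square $\Psi\geq Q^{-2}$, so there
\[
L_0\Psi^{1/4}\leq\tfrac14\Psi^{-3/4}(-1+\delta+9\delta/\Psi)\leq-\tfrac18\Psi^{-3/4}.
\]
On the square, $L_0\Psi^{1/4}\leq C$. The rescaled $\B_{\Lambda r}$ lies in $\{\Psi\leq C_1\Lambda^2\}$, with $C_1$ independent of $\Lambda$ and of $K>\Lambda$. Given $\Lambda$, choose $K$ and $\delta_0$ so that the two inequalities hold on $\{\Psi\leq2C_1\Lambda^2\}$ for the operator $\hat\beta^2\partial_X^2+\hat\alpha^2\partial_Y^2$, with $\frac1{16}$ and $C+1$ in place of $\frac18$ and $C$.

Now use $\eta=F(\Psi^{1/4})$ in (\ref{adj}), where $F$ is smooth, convex and nonincreasing, $F'=-1$ where $\Psi\leq C_1\Lambda^2$, and $F=0$ where $\Psi\geq2C_1\Lambda^2$. We obtain $\Lambda^{-3/2}\omega(\B_{\Lambda r}\setminus\B_r)\leq C\omega(\B_r)$. Hence $S(\Lambda r)\leq C\Lambda^{-1/2}S(r)$, and it suffices to take $\Lambda$ large.\fin

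\begin{lemma}\label{prop}
Let $\hat H_j$ be rescalings of convex-concave solutions, with uniformly bounded gradients on a convex open set $V$. If $\hat H_j\to0$ on a nonempty open subset, then $\nabla\hat H_j\to0$ locally uniformly in $V$.
\end{lemma}

{\it Proof:\/} We may assume that the parameters in (\ref{hat}) converge and that $\hat H_j\to u$ locally uniformly. By convexity and concavity it is enough to show that $u=0$. The limit of $\hat\alpha$ is constant or is at least $c|Y-Y_*|^\mu$ for some $Y_*$, and similarly for $\hat\beta$. So off one horizontal and one vertical line the convergence is smooth and $u$ is analytic. The rescaled fluxes $\hat A,\hat B$ are bounded in $L^s_{loc}$, so $u$ satisfies the limit equation in divergence form on all of $V$.

Now $u$ vanishes on one of the pieces into which the lines cut $V$, and we must cross a line. By symmetry and translation, suppose that $u=0$ just below a segment $\{|X|\leq2d,\ Y=0\}$ of the horizontal line which misses the vertical one. By concavity $u\leq0$ above it. If $u\not\equiv0$ there, then $u<0$ by the strong maximum principle.

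As $\hat\alpha^2\geq cY^{2\mu}$ and $\hat\beta$ is bounded, $v=Y(d^2-X^2)+KY^{3-2\mu}$ satisfies $\hat\beta^2v_{XX}+\hat\alpha^2v_{YY}>0$ for large $K$. For small $Y_1$ and then small $c>0$, we have $u+cv\leq0$ on the boundary of $[-2d,2d]\times[0,Y_1]$, and hence inside. So $u_Y\leq u/Y\leq-c'<0$ for $|X|\leq d/2$ and $0<Y<Y_1$. For a bump function $\eta\geq0$ supported in $|X|\leq d/2$, the function $Y\mapsto\int\eta(X)\hat B(X,u_Y)\,dX$ therefore jumps at $0$. But its distributional derivative $\int\eta'\hat A\,dX$ is integrable, a contradiction.\fin

{\it Proof of Proposition \ref{barrier}:\/} Fix an open disc $D$ centered at $0$ which contains $\{|z|\leq C_0\}$ and all the possible boxes $\B_2$. For $(b,c)\in\R^2\times\C$, let $H$ solve $(E_\e)$ in $D$ with boundary values $b\cdot z+\Re(c(x+iy)^2)$. By Proposition B, $|\nabla H-b|\leq C|c|$, and $H$ depends continuously on $(b,c)$ in $C^2_{loc}$. By Lemma \ref{rado}, $H$ or $-H$ is convex-concave, and the map $(b,c)\mapsto(T_H(z_0),\zeta_H(z_0))$ is injective. By invariance of domain it is a homeomorphism onto an open set.

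On the set of parameters with $T_H(z_0)=T_0$, the function
\[
\mathcal N=\max\Big\{|c|,\ \sup_{0<r\leq1}e(r)\Big\}
\]
is continuous and proper. Fix $\delta\in(0,\delta_0]$ so small that $|c|\leq\delta$ implies $|T_H-T_0|<d$. We claim that {\em there is $c_0>0$, independent of $\e,z_0,T_0$, such that $\mathcal N=\delta$ implies $|\zeta_H(z_0)|\geq c_0$}. Granting this, the slopes attained with $\mathcal N<\delta$ meet the disc $\{|\zeta|<c_0\}$ in an open and closed set containing $0$, and the proposition follows.

If the claim fails, there are convex-concave solutions $H_j$, each with its own $\e,z_0,T_0$, such that $\mathcal N=\delta$ and $\zeta_{H_j}(z_0)\to0$. Note that $e_j(r)\leq C$ for $r\leq2$. Call a sequence $r_j\in(0,1]$ {\em good} if $\sup_{r\leq r_j}e_j(r)\to0$. We pass to subsequences freely.

(a) {\em For a small constant $c_1$, the sequence $\frac12\min\{c_1s_1,1\}$ is good.} The rescalings at $\min\{c_1s_1,1\}$ solve uniformly elliptic equations on the unit square. They converge smoothly inside it to an analytic solution $u$ with $u_{XX}\geq0$ and zero $2$-jet at $0$. If $u\neq0$, its leading term is harmonic of degree at least $3$ after scaling $X$, and so $u_{XX}$ changes sign. Hence $u=0$. This proves (a), since $\rho_1/r$ and $\rho_2/r$ vary by bounded factors at smaller scales.

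(b) {\em If $r_j$ is good, so is $\min\{K'r_j,1\}$ for every constant $K'$.} This is Lemma \ref{prop} on $(-2,2)^2$, applied at any sequence of intermediate scales.

(c) {\em Let $[r_j,r_j']$ be $[Ks_1,\min\{s_2,1\}/K]$ or $[Ks_2,1/K]$, assumed nonempty, with $K$ as in Lemma \ref{decay}. If $r_j$ is good, so is $r_j'/8$.} By Lemma \ref{decay} and (\ref{small}),
\[
\sum_{i\geq0,\ 2^ir_j\leq r_j'}S_j(2^ir_j)\leq CS_j(r_j)\to0 .
\]
Lemma \ref{bil} gives $\big|e(r)-|m(r)|\big|\leq CS(4r)$ and $|m(2r)-m(r)|\leq CS(4r)+CS(8r)$. Adding up, we get $e_j(2^ir_j/4)\leq e_j(r_j/4)+CS_j(r_j)$ whenever $2^ir_j\leq r_j'$. Since $e(r)\leq Ce(r')$ for $r\leq r'\leq2r$, (c) follows.

Starting from (a) and alternating (b) and (c), we find that the constant sequence $1$ is good. When an interval in (c) is empty, (b) alone bridges it. By Lemma \ref{prop} at the scale $1$, the difference between $H_j$ and its tangent affine function tends to $0$ locally uniformly in $D$. By the Lipschitz bound it does so uniformly on $\bar D$. Thus $c\to0$ and $\mathcal N\to0$, a contradiction.\fin

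\subsection{Optimality of the exponent}

Let $h$ be a locally Lipschitz weak solution, and let $z_0=(x_0,0)\in Z_1$ with $x_0\neq0$. By (\ref{second}), $|g(x_0,y)|\leq C|y|$ and $|\partial_x(g^2+y^2)^{1/(2P)}|\leq C$ near $z_0$. Together with the bounds for $f_x$ and $f_y$, this gives
\begin{equation}\label{growth}
|g|\leq C(|x-x_0|^P+|y|),\qquad |f-f(z_0)|\leq C(|x-x_0|+|y|^{1/P}).
\end{equation}

Assume that $p\geq q$, and let $H$ solve $(E_0)$ in the disc of center $(2,0)$ and radius $1$ with data $(x-2)^2-y^2$. It is even in $y$, so $f(x,0)=0$, and Rolle's theorem gives a point $z_0\in Z_1$. By Lemma \ref{rado}, $H$ is, up to sign, a $C^1_{loc}$ limit of convex-concave solutions. The quantities $e(r)$ and
\[
S(r)=r^{-2}\int_{|x-x_0|\leq\rho_2}|B(x,f(x,\rho_1))-B(x,f(x,-\rho_1))|\,dx
\]
pass to the limit. So Lemmas \ref{bil} and \ref{decay} apply at $z_0$, with $s_1=0$, $\rho_1=r^P$ and $\rho_2$ comparable to $r$.

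Suppose that $f$ is H\"older continuous near $z_0$ with an exponent greater than $1/P$. Then $S(r)\to0$ as $r\to0$, while $e(r)$ is bounded by (\ref{growth}). Lemma \ref{bil}, evaluated on the axis, gives $m(r)\to0$, and hence $e(r)\to0$. By Lemma \ref{decay}, $S(r)\geq2S(\Lambda r)$ for all small $r$, which forces $S(r)=0$. Thus $H$ is bilinear near $z_0$, and by analyticity in both half discs. Its boundary values are not bilinear, so the exponent in 3. is optimal.

\subsection{The singular points}

The following result plays the role that Bryant's uniqueness theorem [3] plays in [12], and it ends with a power series argument like his.

\begin{lemma}\label{cauchy}
If two locally Lipschitz weak solutions $h,\tilde h$ have the same gradient along an open interval $I$ of an axis, then $h-\tilde h$ is constant near some point of $I$.
\end{lemma}

{\it Proof:\/} We may assume that $I$ lies in the $x$-axis and $0\notin\bar I$. By Proposition C we may also assume that $I\subset Z_1$. We work in $y>0$, the other side being analogous, and we put $y=t^P$.

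By (\ref{second}), $\theta=g/y$ is bounded, and so $k=t^{2p}\lambda=\beta^2P^{-2}(1+\theta^2)^{-\mu}$ lies between positive constants. Equation (\ref{geq}) gives $(\lambda y^2\theta_x)_x+(y^2\theta_y)_y=0$, that is,
\[
P^2(k\theta_x)_x+t^{-p-2}(t^{p+2}\theta_t)_t=0 .
\]
Regarding $t$ as the radius in $\R^{p+3}$, this is a uniformly elliptic equation in divergence form off a line of $\R^{p+4}$. The line has zero capacity, so it is removable. By the De Giorgi-Nash theorem $\theta$ is H\"older continuous. Then so is $k$, and $\theta$ is $C^1$ [7, Chapter 8]. Since $f_x=\theta+t\theta_t/P$ and $f_t=-Pkt\theta_x$, the map
\[
(x,\xi,\xi')\mapsto\big((\theta+i)^{1/P}\xi,\ (f-ix)^{1/Q}\xi'\big),\qquad \xi\in\R^P,\ t=|\xi|,\ \xi'\in\S^q,
\]
is a $C^1$ immersion near $\xi=0$. It is special Lagrangian by Proposition A, so its image is locally real analytic by Morrey's theorem [8, Theorem III.2.7].

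The surface $(\phi_1,\phi_2)=(t(\theta+i)^{1/P},(f-ix)^{1/Q})$, with $\theta$ and $f$ extended evenly in $t$, is locally the fixed set of $O(p)\times O(q)$ in this image. So it is analytic too. For a suitable $c\in\C$, the functions $x$ and $t'=\Re(c\phi_1)$ are analytic coordinates on it, and $\phi_1/t'$ is analytic. As $t^P=\Im\phi_1^P$, the pair $(x,t)$ is also an analytic chart. Therefore $\theta$, $f$ and $h$ are analytic in $(x,t)$ up to $t=0$, and the same holds for $\tilde h$.

Normalize $u=h-\tilde h$ to vanish on $I$. If $u\not\equiv0$, then $u=u_m(x)t^m+O(t^{m+1})$ with $u_m\not\equiv0$, and $m>P$ because $u_y=0$ on $I$. Both $\theta-\tilde\theta$ and $f-\tilde f$ are $O(t^{m-P})$, and $\tilde h_{xx}=O(t^P)$. So
\[
u_{yy}=-\lambda u_{xx}+(\tilde\lambda-\lambda)\tilde h_{xx}=O(t^{m-2P+2}).
\]
But $u_{yy}$ has the leading term $\frac mP(\frac mP-1)u_mt^{m-2P}$, a contradiction.\fin

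To finish the proof of Theorem 1 we compare $h$ with $\tilde h(x,y)=-h(x,-y)$, as in [12]. Suppose that $u=h-\tilde h$ is not constant on the convex set where it is defined. By analyticity and Lemma \ref{cauchy}, it is not constant on any open set. So the zero set of $\nabla u$, which contains $Z_1$, is countable off the axes (Proposition C) and nowhere dense in each axis. Hence every point of the $x$-axis in $U$ is the center of arbitrarily small circles on which $\nabla u\neq0$.

Let $h_j\to h$ be the approximations of section 3, which converge in $C^1_{loc}$, and put $u_j=h_j-\tilde h_j$. By Proposition C the zeros of $\nabla u_j$ have indices of one sign. So, for large $j$, their number inside such a circle is bounded by the absolute value of the degree of $\nabla u$ on it. The next lemma then shows that $Z_1$ has finitely many points inside the circle, which proves 4.

\begin{lemma}
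In this situation, every neighborhood of a point $z_0=(x_0,0)\in Z_1$ with $x_0\neq0$ contains a zero of $\nabla u_j$ for all large $j$.
\end{lemma}

{\it Proof:\/} Suppose that, along a subsequence, $\nabla u_j\neq0$ on a small closed disc $D$ centered at $z_0$. On the axis $\nabla u_j=(2g_j,0)$, so we may assume that $g_j(x,0)>0$ in $D$. Define
\[
v(x,y)=\int_{-y}^yA(s,g(x,s))\,ds,
\]
and $v_j$ likewise. Then $v_j\to v$ uniformly. Moreover $v_y=\bar a\,u_x$ and $v_x=-\bar b\,u_y$, where $\bar a$ is the mean of $\alpha^{-2}$ between $\tilde g$ and $g$, and $\bar b$ is the mean of $\beta^{-2}$ between $\tilde f$ and $f$. Consequently $\nabla v_j\neq0$ on $D$, and for $y>0$
\begin{equation}\label{conj}
(v_x/\bar b)_x+(v_y/\bar a)_y=0,\qquad |v(x_0,y)|\leq Cy^{2/P},
\end{equation}
where the inequality comes from (\ref{growth}).

We first show that $v>0$ near $z_0$ for $y>0$. By Sard's theorem we can shrink $D$ so that $\nabla u\neq0$ on $\partial D$ and $v|_{\partial D}$ has only simple zeros. The convergence is smooth near $\partial D$. So there is $c>0$ such that, for large $j$, neither $v_j$ nor $v_j|_{\partial D}$ has critical points in $\{|v_j|\leq c\}$. This set is then a product $v_j^{-1}(0)\times[-c,c]$, and its component containing the diameter $y=0$ contains no other zero of $v_j$. That component includes a fixed neighborhood of $z_0$. Hence $v\geq0$ in the upper half of this neighborhood, and $v>0$ by the strong maximum principle.

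Next we determine the limit of $g_r(X,Y)=r^{-P}g(x_0+rX,r^PY)$ as $r\to0$. Since $g(x,0)\geq0$ and $|g_y|\leq C$, the number $m=\liminf_{z\to z_0,\,y>0}g/y$ is finite. By (\ref{growth}) and the interior estimates, subsequences of $g_r$ converge smoothly in $Y>0$, and each limit $\hat g$ satisfies $\hat g\geq mY$. Suppose that $\hat g\not\equiv mY$. Then $\hat g>mY$, by (\ref{geq}) and the strong maximum principle. Consider on $[-2,2]\times[0,Y_1]$ the function
\[
b=(m-c/2)Y+c\,\big(Y(1-X^2)+KY^{3-2\mu}\big),\qquad KY_1^{2-2\mu}=1 .
\]
For any $K$, if $c\in(0,1)$ is small and then $r$ is small along the subsequence, $b\leq g_r$ on the boundary of the rectangle. At an interior minimum of $g_r-b$ we would have $|\partial_Xg_r|=|b_X|\leq4Y$. As $f_x$ is bounded, the rescaled coefficient $\hat\lambda$ of (\ref{geq}) would satisfy $\hat\lambda+|\hat\lambda_X|\leq CY^{-2\mu}$ at that point, and so
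\[
0\geq b_{YY}+\hat\lambda b_{XX}+\hat\lambda_Xb_X\geq c\,Y^{1-2\mu}\big((3-2\mu)(2-2\mu)K-C\big).
\]
This is false for large $K$. Thus $g_r\geq b$, which gives $\liminf g/y\geq m+c/2$, a contradiction. Hence $g_r\to mY$ for $Y>0$, and similarly $g_r$ tends to a multiple of $Y$ for $Y<0$.

It follows that the rescaled $\bar a$ tends to a positive multiple of $Y^{-2\mu}$, and $\bar b$ tends to a positive constant. By Harnack's inequality, subsequences of $v(x_0+rX,r^PY)/v(x_0,r^P)$ converge locally uniformly in $Y>0$ to positive solutions of $\hat v_{XX}+c\,(Y^{2\mu}\hat v_Y)_Y=0$. After putting $Y=|\xi|^P$ and scaling $X$, such a $\hat v$ is a positive harmonic function on $\R\times(\R^P\setminus\{0\})$. As $P\geq2$, the missing line is polar. By the Riesz decomposition, $\hat v$ is a constant plus the Newtonian potential of a positive measure on the line, and so it is nonincreasing in $|\xi|$. Therefore
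\[
\liminf_{r\to0}\frac{v(x_0,(r/2)^P)}{v(x_0,r^P)}\geq1 .
\]
This is incompatible with $0<v(x_0,r^P)\leq Cr^2$, which holds by (\ref{conj}).\fin

\begin{thebibliography}{99}

\bibitem{1} M.S.L. Beard, {\em On $U(1)^{n-2}$-invariant special Lagrangian $n$-folds}, arXiv:2602.19847.

\bibitem{2} M. Bildhauer and M. Fuchs, {\em Splitting-type variational problems with linear growth conditions}, arXiv:2004.08169.

\bibitem{3} R.L. Bryant, {\em $SO(n)$-invariant special Lagrangian submanifolds of $\C^{n+1}$ with fixed loci}, arXiv:math/0402201.

\bibitem{4} I. Castro and F. Urbano, {\em On a new construction of special Lagrangian immersions in complex Euclidean space}, arXiv:math/0403108.

\bibitem{5} P. Daskalopoulos and O. Savin, {\em On Monge-Amp\`ere equations with homogeneous right hand side}, arXiv:0706.3748.

\bibitem{6} H. Federer, {\em Geometric measure theory}, Springer, 1969.

\bibitem{7} D. Gilbarg and N.S. Trudinger, {\em Elliptic partial differential equations of second order}, Springer, 2001.

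\bibitem{8} R. Harvey and H.B. Lawson, {\em Calibrated geometries}, Acta Math. {\bf 148} (1982), 47--157.

\bibitem{9} M. Haskins and N. Kapouleas, {\em Twisted products and $SO(p)\times SO(q)$-invariant special Lagrangian cones}, arXiv:1005.1419.

\bibitem{10} D. Joyce, {\em $U(1)$-invariant special Lagrangian 3-folds. I. Nonsingular solutions}, arXiv:math/0111324.

\bibitem{11} D. Joyce, {\em $U(1)$-invariant special Lagrangian 3-folds. II. Existence of singular solutions}, arXiv:math/0111326.

\bibitem{12} D. Joyce, {\em $U(1)$-invariant special Lagrangian 3-folds. III. Properties of singular solutions}, arXiv:math/0204343.

\bibitem{13} D. McDuff and D. Salamon, {\em $J$-holomorphic curves and symplectic topology}, Amer. Math. Soc., 2004.

\end{thebibliography}

\end{document}
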